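\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{GL(d,\mathbb{R})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the non-uniform Liv\v{s}ic theorem]
{A short proof of the Liv\v{s}ic theorem for matrix cocycles over non-uniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Backes--Poletti and Zou--Cao: over a $C^{1+\epsilon}$ diffeomorphism with an ergodic hyperbolic measure, a H\"older matrix cocycle that is trivial on periodic orbits is a measurable coboundary. The proof uses only Katok's closing lemma and Birkhoff's theorem for visits to a set. Periodic approximation of Lyapunov exponents is replaced by an elementary observation: any exponential bound on the cocycle along a typical orbit implies a better one. No Oseledets splitting, Lyapunov norm or subadditive ergodic theorem is needed for the cocycle. We also give a short proof that transfer maps are H\"older on large sets when the measure has local product structure.
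\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an invertible transformation preserving a probability measure $\mu$ on a space $M$. A map $A:M\to\GL$ is a \emph{coboundary} if there is a measurable $P:M\to\GL$, called a \emph{transfer map}, with
\begin{equation}\label{eq:cob}
A(x)=P(f(x))P(x)^{-1}\quad\text{for $\mu$-almost every }x\in M.
\end{equation}
Liv\v{s}ic \cite{Liv71,Liv72} discovered that, for transitive hyperbolic $f$ and H\"older maps with values in an Abelian group, this equation has a H\"older solution as soon as
\begin{equation}\label{eq:per}
A(f^{n-1}(p))\cdots A(f(p))A(p)=\Id\quad\text{whenever }f^n(p)=p,\ n\ge1.
\end{equation}
Two lines of later work concern us here.

\emph{$\circ$ Non-commuting values.} A small change in one factor of a matrix product may be amplified exponentially by the other factors. The main difficulty is therefore to deduce from \eqref{eq:per} that products along orbits grow slowly. Kalinin \cite{Kal11} did this over uniformly hyperbolic systems, by approximating Lyapunov exponents with those of periodic orbits. Grabarnik and Guysinsky \cite{GG17} treated Banach rings, using Kingman's theorem and a lemma of Karlsson and Margulis \cite{KM99} in place of Oseledets' theorem. Backes, Rilho Lemos and Rocha \cite{BLR26} recently gave a more direct approach to periodic approximation, but it assumes invariant holonomies, which are not given in our problem.

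\emph{$\circ$ Non-uniform hyperbolicity.} For a hyperbolic measure and real-valued cocycles, a measurable solution is constructed in \cite[Theorem S.4.17]{KH95}, and its regularity was studied by Pollicott \cite{Pol05}. The matrix case is due, independently, to Zou and Cao \cite{ZC19} and to Backes and Poletti \cite{BP19}. Zou and Cao \cite{ZC21} later covered Banach cocycles and non-ergodic measures. The proofs in \cite{BP19,ZC21} have three stages. First, the exponents of $A$ vanish by the approximation theorems of Kalinin and Sadovskaya \cite{KS18}, which rest on Lyapunov norms together with either Oseledets splittings and invariant cones or the Karlsson--Margulis lemma. Second, Lyapunov norms are used again to bound the cocycle on shadowing orbits. Third, $P$ is defined on one orbit, extended by continuity to a set of positive measure, and then spread over the iterates of that set.

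This note gives a proof that needs none of this theory of cocycles. Its only non-elementary input is Katok's closing lemma, which concerns $f$ alone and is already used in the real-valued case.

\subsection{Main results}
Throughout, $M$ is a closed manifold, $f:M\to M$ is a $C^{1+\epsilon}$ diffeomorphism, $\mu$ is an ergodic hyperbolic $f$-invariant probability measure, and $A:M\to\GL$ is $\alpha$-H\"older continuous. We reprove both theorems of \cite{BP19} under their original hypotheses.

\begin{theorem}\label{thm:exist}
If $A$ satisfies \eqref{eq:per}, then \eqref{eq:cob} has a measurable solution $P:M\to\GL$.
\end{theorem}

The second theorem does not assume \eqref{eq:per}. Local product structure is defined in Section~\ref{sec:lps}.

\begin{theorem}\label{thm:reg}
Suppose that $\mu$ has local product structure and that $P:M\to\GL$ is a measurable solution of \eqref{eq:cob}. Then for each $\varepsilon>0$ the map $P$ is $\alpha$-H\"older continuous on some compact set of measure greater than $1-\varepsilon$.
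\end{theorem}

The new step is the proof of Proposition~\ref{prop:growth}, which takes the place of \cite{KS18}. Suppose that products of length $m$ along an orbit are at most about $e^{tm}$. Prolong a segment of length $m$ by about $\sigma m$ steps at each end, and close it up. Over the original segment, the product along the periodic orbit is at most about $e^{2L\sigma m}$, because \eqref{eq:per} expresses it through the added steps. It differs from the original product by at most about $e^{(t-\gamma\sigma)m}$. Here $L$ and $\gamma$ are positive constants independent of $t$. A suitable $\sigma$ thus reduces $t$ by a fixed factor, and we repeat. The second stage is then replaced by a telescoping product, and the third by a pointwise limit.

Several ingredients are borrowed. Prolonging a segment before closing it, with Birkhoff's theorem supplying the return times, comes from \cite{GG17} and is also used in \cite{KS18}. There it serves to bound a periodic product from below at Karlsson--Margulis times, whereas we iterate upper bounds that hold at all times. Lemma~\ref{lem:compare} is the familiar estimate behind stable holonomies (compare \cite[Proposition 2.5]{Via08}). The limit defining $P$ is a variant of the classical criteria for coboundaries in terms of essential values \cite{Sch77}. The proof of Theorem~\ref{thm:reg} shortens the Lusin--Birkhoff argument of \cite{Liv72,Pol05,BP19}.

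Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:exist} and~\ref{thm:reg} are proved in Sections~\ref{sec:exist} and~\ref{sec:reg}, which are independent of each other.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Linear cocycles}
Put $A^0(x)=\Id$ and, for $n\ge1$,
\[
A^n(x)=A(f^{n-1}(x))\cdots A(x),\qquad A^{-n}(x)=A^n(f^{-n}(x))^{-1}.
\]
Then $A^{m+n}(x)=A^m(f^n(x))A^n(x)$ for all $m,n\in\Z$. We use the operator norm, and a formula containing $\pm1$ is asserted for both signs. Since $M$ is compact and $B^{-1}-D^{-1}=B^{-1}(D-B)D^{-1}$, we may fix $L,H\ge1$ with
\begin{equation}\label{eq:LH}
\norm{A(x)^{\pm1}}\le e^L,\qquad \norm{A(x)^{\pm1}-A(y)^{\pm1}}\le H\dist(x,y)^\alpha
\end{equation}
for all $x,y\in M$. We call $A$ \emph{subexponential} if, for $\mu$-almost every $x$,
\[
\norm{A^n(x)^{\pm1}}\le e^{o(|n|)}\quad\text{as }|n|\to\infty.
\]
The next lemma compares the products along two orbits. It requires control of the growth along only one of them.

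\begin{lemma}\label{lem:compare}
Let $A$ be subexponential and let $\eta,\varepsilon>0$. There are a compact set $R$ with $\mu(R)>1-\varepsilon$ and a constant $C$ with the following property. If $x\in R$, $y\in M$, $n\in\Z$ and $h\in[0,1]$ satisfy
\[
\dist(f^k(x),f^k(y))\le he^{-\eta|k|}\quad\text{for all $k$ from $0$ to $n$},
\]
then $\norm{\big(A^n(x)^{-1}A^n(y)\big)^{\pm1}-\Id}\le Ch^\alpha$.
\end{lemma}

\begin{proof}
Let $\theta=\alpha\eta/3$. For $N$ large, the compact set
\[
R=\big\{x\in M:\ \norm{A^k(x)^{\pm1}}\le Ne^{\theta|k|}\text{ for all }k\in\Z\big\}
\]
has measure greater than $1-\varepsilon$. For $n>0$ we have the telescoping product
\[
A^n(x)^{-1}A^n(y)=D_{n-1}\cdots D_0,\qquad
D_k=A^k(x)^{-1}\big[A(f^k(x))^{-1}A(f^k(y))\big]A^k(x).
\]
By \eqref{eq:LH}, the matrix in brackets and its inverse are within $e^LHh^\alpha e^{-3\theta|k|}$ of $\Id$. Hence $\norm{D_k^{\pm1}-\Id}\le N^2e^LHh^\alpha e^{-\theta|k|}$. These bounds add up to at most $ch^\alpha$, where $c=N^2e^LH/(1-e^{-\theta})$. Therefore
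\[
\norm{(D_{n-1}\cdots D_0)^{\pm1}-\Id}\le\prod_k\big(1+\norm{D_k^{\pm1}-\Id}\big)-1\le e^{ch^\alpha}-1\le e^ch^\alpha .
\]
For $n<0$ the product is $D_{n+1}\cdots D_{-1}D_0$, with $A(f^{k-1}(x))A(f^{k-1}(y))^{-1}$ in the brackets, and the same bounds hold.
\end{proof}

\subsection{Visit times}
Let $\mu(E)>0$. Birkhoff's theorem for $f$ and $f^{-1}$ shows that, for almost every $x$, the times $k$ with $f^k(x)\in E$ form an increasing sequence $(k_i)_{i\in\Z}$ with $i/k_i\to\mu(E)$ as $|i|\to\infty$. Thus $k_{i+1}/k_i\to1$, that is, $k_{i+1}-k_i=o(|k_i|)$. For such $x$ it follows that, uniformly in $s\in[-n,n]$,
\begin{equation}\label{eq:gaps}
\text{there is a visit time to $E$ within $o(n)$ of $s$ on each side of $s$.}
\end{equation}

\subsection{Non-uniformly hyperbolic systems}
Hyperbolicity of $\mu$ means that $Df$ has no zero Lyapunov exponent. It enters the proof of Theorem~\ref{thm:exist} only through the following result of Katok \cite{Kat80}. See \cite[Theorem 15.1.2]{BaP07}; the formulation below is the one in \cite[Section 2.2]{ZC21}.

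\begin{theorem}[Katok's closing lemma]\label{thm:closing}
There are a compact set $\Lambda$ with $\mu(\Lambda)>0$, a number $\eta>0$ and, for each $h>0$, a number $\beta(h)>0$ with the following property. If $n\ge1$ and the points $y,f^n(y)\in\Lambda$ are at distance less than $\beta(h)$, then some point $p=f^n(p)$ satisfies
\[
\dist(f^k(y),f^k(p))\le he^{-\eta\min\{k,n-k\}}\quad\text{for }0\le k\le n.
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Assume \eqref{eq:per}. We shall find sets $G_1\supset G_2\supset\cdots$ of positive measure such that
\begin{equation}\label{eq:returns}
\norm{A^n(y)-\Id}\le2^{-k}\quad\text{whenever $n\in\Z$ and }y,f^n(y)\in G_k.
\end{equation}
Let us first see why this suffices. By ergodicity, the backward orbit of almost every $x$ meets every $G_k$. Define measurable maps
\[
P_k(x)=A^{n}(f^{-n}(x)),\quad\text{where $n\ge0$ is least with }f^{-n}(x)\in G_k.
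\]
For $l\ge k$, both $P_k(x)^{-1}P_l(x)$ and $P_k(f(x))^{-1}A(x)P_k(x)$ have the form $A^n(y)$ with $y,f^n(y)\in G_k$. Hence
\[
\norm{P_k(x)^{-1}P_l(x)-\Id}\le2^{-k},\qquad
\norm{P_k(f(x))^{-1}A(x)P_k(x)-\Id}\le2^{-k}.
\]
The first inequality with $k=1$ confines all the $P_l(x)$ to the set $\{P_1(x)B:\norm{B-\Id}\le\frac12\}$, which is closed, bounded and consists of invertible matrices. For general $k$ it gives $\norm{P_l(x)-P_k(x)}\le2^{-k}\norm{P_k(x)}$. So $P(x)=\lim_kP_k(x)$ exists in $\GL$ and is measurable. Letting $k\to\infty$ in the second inequality gives \eqref{eq:cob}.

It remains to find the sets $G_k$. Take $\Lambda$, $\eta$ and $\beta(\cdot)$ from Theorem~\ref{thm:closing}.

\begin{proposition}\label{prop:growth}
The cocycle $A$ is subexponential.
\end{proposition}

\begin{proof}
Choose $E\subset\Lambda$ of positive measure and diameter less than $\beta(1)$, and fix any $x$ satisfying \eqref{eq:gaps}. Write $A_k=A(f^k(x))$ and $A_{[i,j)}=A_{j-1}\cdots A_i$. Call $t>0$ a \emph{rate} if there are numbers $T_n\ge1$ with $\log T_n=o(n)$ such that
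\begin{equation}\label{eq:rate}
\big\|A_{[i,j)}^{\pm1}\big\|\le T_ne^{t(j-i)}\quad\text{whenever }-n\le i\le j\le n.
\end{equation}
By \eqref{eq:LH}, $L$ is a rate. Put $\gamma=\alpha\eta$ and $\kappa=2L/(2L+\gamma)<1$. We claim that
\[
\text{if $t$ is a rate, then so is $\kappa t$.}
\]
The claim yields arbitrarily small rates. Since $A^n(x)=A_{[0,n)}$ and $A^{-n}(x)=A_{[-n,0)}^{-1}$, this proves the proposition.

So assume \eqref{eq:rate}, let $-n\le i\le j\le n$, and set
\[
m=j-i,\qquad \sigma=\frac{t}{2L+\gamma},\qquad
\ell=\sigma m+\frac1\gamma\log(4nHT_n^2)=\sigma m+o(n).
\]
Here and below, $o(n)$ is uniform in $i$ and $j$. Let $a$ be the last visit time to $E$ with $a\le i-\ell$, and $b$ the first with $b\ge j+\ell$. Since $i-\ell$ and $j+\ell$ are $O(n)$, \eqref{eq:gaps} gives
\[
(i-a)+(b-j)\le2\sigma m+o(n).
\]
Theorem~\ref{thm:closing} with $h=1$ closes the segment from $f^a(x)$ to $f^b(x)$ and provides $p=f^{b-a}(p)$. Write $B_k=A(f^{k-a}(p))$, and define $B_{[i,j)}$ as for $A$. We estimate $B_{[i,j)}$ and then its distance from $A_{[i,j)}$.

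By \eqref{eq:per}, $B_{[j,b)}B_{[i,j)}B_{[a,i)}=\Id$. So $B_{[i,j)}=B_{[j,b)}^{-1}B_{[a,i)}^{-1}$ is a product of $(i-a)+(b-j)$ matrices $B_k^{-1}$, and
\begin{equation}\label{eq:short}
\big\|B_{[i,j)}^{\pm1}\big\|\le e^{2L\sigma m+o(n)}.
\end{equation}

Every $k\in[i,j)$ is at distance at least $\ell$ from $a$ and from $b$. For these $k$, the closing lemma and \eqref{eq:LH} give
\[
\norm{B_k^{\pm1}-A_k^{\pm1}}\le\delta:=He^{-\gamma\ell}=\frac{e^{-\gamma\sigma m}}{4nT_n^2}.
\]
Substitute $B_k^{\pm1}=A_k^{\pm1}+(B_k^{\pm1}-A_k^{\pm1})$ in the product $B_{[i,j)}^{\pm1}$ and expand. There are $\binom mr\le m^r$ terms containing exactly $r$ differences. In each of them the remaining factors form $r+1$ blocks $A_{[u,v)}^{\pm1}$, possibly empty, of total length at most $m$. By \eqref{eq:rate}, such a term has norm at most $\delta^rT_n^{r+1}e^{tm}$. As $m\le2n$, we have $mT_n^2\delta\le\frac12e^{-\gamma\sigma m}$, and so
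\begin{equation}\label{eq:error}
\big\|B_{[i,j)}^{\pm1}-A_{[i,j)}^{\pm1}\big\|\le e^{tm}\sum_{r\ge1}(mT_n^2\delta)^r\le e^{(t-\gamma\sigma)m}.
\end{equation}

Finally, $2L\sigma=t-\gamma\sigma=\kappa t$. Adding \eqref{eq:short} and \eqref{eq:error} gives $\big\|A_{[i,j)}^{\pm1}\big\|\le e^{\kappa tm+o(n)}$, which is the claim.
\end{proof}

We may now apply Lemma~\ref{lem:compare} with this $\eta$ and $\varepsilon=\mu(\Lambda)$. It gives a constant $C$ and a set $R$ such that $G=\Lambda\cap R$ has positive measure.

\begin{corollary}\label{cor:returns}
Let $h\in(0,1]$ and $n\in\Z$. If $y,f^n(y)\in G$ are at distance less than $\beta(he^{-\eta})$, then
\[
\norm{A^n(y)^{\pm1}-\Id}\le(1+Ch^\alpha)^2-1.
\]
\end{corollary}

\begin{proof}
Let $z=f^n(y)$. Since $A^0(y)=\Id$ and $A^n(y)=A^{-n}(z)^{-1}$, we may assume $n\ge1$. Write $n=u+v$ with $u=\lfloor n/2\rfloor$. As $\min\{k,n-k\}\ge k-1$ for $0\le k\le v$, Theorem~\ref{thm:closing} gives $p=f^n(p)$ with
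\begin{align*}
\dist(f^k(y),f^k(p))&\le he^{-\eta k}\quad\text{for }0\le k\le u,\\
\dist(f^{-k}(z),f^{-k}(p))&\le he^{-\eta k}\quad\text{for }0\le k\le v.
\end{align*}
By \eqref{eq:per}, $A^u(p)=A^{-v}(p)A^n(p)=A^{-v}(p)$. Hence
\[
A^n(y)=A^{-v}(z)^{-1}A^u(y)=\big[A^{-v}(z)^{-1}A^{-v}(p)\big]\big[A^u(y)^{-1}A^u(p)\big]^{-1}.
\]
By Lemma~\ref{lem:compare}, both brackets and their inverses are within $Ch^\alpha$ of $\Id$.
\end{proof}

Pick $x_0$ in the support of $\mu|_G$ and let $G_k=G\cap B(x_0,r_k)$, with $r_k>0$. These sets have positive measure. By Corollary~\ref{cor:returns}, they satisfy \eqref{eq:returns} if $r_k$ decreases to zero fast enough. This proves Theorem~\ref{thm:exist}. \qed

\section{H\"older continuity on large sets}\label{sec:reg}

\subsection{Local product structure}\label{sec:lps}
We recall the standard facts of Pesin theory on which the definition rests; see \cite{BaP07,Via08}. There are compact sets $\cH$, called \emph{hyperbolic blocks}, whose measure is as close to $1$ as we wish and which have the following properties. The local stable and unstable manifolds $W^s_{\rm loc}(y)$ and $W^u_{\rm loc}(y)$ are uniformly transverse $C^1$ disks of uniform size that vary continuously with $y\in\cH$. Distances within them are contracted at a uniform exponential rate by the iterates of $f$ and of $f^{-1}$, respectively.

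For $x\in\cH$ and small $\delta>0$, put $\cH_x=\cH\cap\overline{B(x,\delta)}$. If $y,z\in\cH_x$, then $W^s_{\rm loc}(y)\cap W^u_{\rm loc}(z)$ is a single point $w=[y,z]$. By transversality, $w$ is at distance $O(\dist(y,z))$ from $y$ and from $z$. So there are $C_0,\tau>0$, depending only on $\cH$, such that for all $k\ge0$
\begin{equation}\label{eq:bracket}
\max\big\{\dist(f^k(y),f^k(w)),\ \dist(f^{-k}(z),f^{-k}(w))\big\}\le C_0\dist(y,z)e^{-\tau k}.
\end{equation}

The set $\cN_x=\{[y,z]:y,z\in\cH_x\}$ contains $\cH_x$. The coordinates $[y,z]\mapsto([y,x],[x,z])$ identify it with a product $\cN^u_x\times\cN^s_x$. The measure $\mu$ has \emph{local product structure} if, for every block $\cH$, every $x\in\cH\cap\supp\mu$ and every small $\delta$, its restriction to $\cN_x$ is equivalent to the product of its two marginals. In these coordinates $[y,z]$ takes its first coordinate from $y$ and its second from $z$. Fubini's theorem therefore shows that, for any set $X$ of full measure,
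\begin{equation}\label{eq:fubini}
[y,z]\in X\quad\text{for $(\mu\times\mu)$-almost every }(y,z)\in\cH_x\times\cH_x.
\end{equation}

\subsection{Proof of Theorem \ref{thm:reg}}
We may assume $\varepsilon<1$. By Lusin's theorem, $P$ is continuous on a compact set $K$ with $\mu(K)>1-\varepsilon/3>1/2$. Thus $P^{\pm1}$ is bounded and uniformly continuous on $K$. Let $X$ be the set of points $y$ such that
\[
A^n(y)=P(f^n(y))P(y)^{-1}\quad\text{for all }n\in\Z
\]
and whose forward and backward orbits both visit $K$ with frequency $\mu(K)$. It has full measure. For $y\in X$, the matrices $A^n(y)^{\pm1}$ are bounded along the visit times to $K$. By \eqref{eq:gaps} and \eqref{eq:LH}, it follows that $A$ is subexponential.

Choose a block $\cH$ with $\mu(\cH)>1-\varepsilon/3$. Take $R$ and $C$ from Lemma~\ref{lem:compare}, with $\eta=\tau$ and $\mu(R)>1-\varepsilon/3$. Let $\Delta$ be the support of the restriction of $\mu$ to $K\cap\cH\cap R$. It is a compact subset of this intersection, and $\mu(\Delta)>1-\varepsilon$.

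Fix $x\in\Delta$ and a small $\delta<1/(2C_0)$ as in Section~\ref{sec:lps}, and let $U=\Delta\cap B(x,\delta)$. By \eqref{eq:fubini}, for almost every $(y,z)\in U\times U$ the three points $y$, $z$ and $w=[y,z]$ lie in $X$. Consider such a pair and put $h=C_0\dist(y,z)\le1$. Since $\mu(K)>1/2$, there are arbitrarily large $n$ with both $f^n(y)$ and $f^n(w)$ in $K$. The distance between these points tends to zero, so along such times
\[
A^n(y)^{-1}A^n(w)=P(y)\,P(f^n(y))^{-1}P(f^n(w))\,P(w)^{-1}\longrightarrow P(y)P(w)^{-1}.
\]
By \eqref{eq:bracket} and Lemma~\ref{lem:compare}, $P(y)P(w)^{-1}$ and its inverse are within $Ch^\alpha$ of $\Id$. Letting $n\to-\infty$ gives the same conclusion for $P(z)P(w)^{-1}$. Hence $\norm{P(y)P(z)^{-1}-\Id}\le(2C+C^2)h^\alpha$, and
\[
\norm{P(y)-P(z)}\le(2C+C^2)\,C_0^\alpha\,\max_K\norm{P}\,\dist(y,z)^\alpha .
\]

Nonempty relatively open subsets of $\Delta$ have positive measure, so the pairs just considered are dense in $U\times U$. Since $P$ is continuous on $\Delta$, the last inequality holds for all $y,z\in U$. Thus $P$ is bounded and locally $\alpha$-H\"older on the compact set $\Delta$, and therefore $\alpha$-H\"older on $\Delta$. \qed

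\end{document}
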